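\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\h{{\bf h}}
\def\mult{{\rm mult}}
\def\wt{{\rm wt}\,}
\def\pf{\noindent{\bf Proof:\ }}
\def\qed{\hfill$\square$\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{On the Glue Codes behind Schellekens' List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of H\"ohn's bijection between the non-abelian affine Kac-Moody structures of
self-dual vertex operator algebras of central charge~$24$ and the cyclic subgroups of positive type of
the Niemeier glue codes. It uses neither Schellekens' classification nor an enumeration of the cyclic
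subgroups. The main point is that both sides produce the same lattices, and that such a lattice carries
at most one suitable root system. Twelve structures are treated separately, and only for these do we
quote the existence of the vertex operator algebra.
\end{abstract}

\section{Introduction}

Niemeier showed that the Leech lattice $\Lambda$ shares its genus with twenty-three further lattices $N$,
each obtained from its root lattice $R$ by adjoining a glue code $N/R$. Schellekens~\cite{Sch} studied the
corresponding problem for self-dual vertex operator algebras of central charge~$24$. A trace identity
leaves $221$ candidates for a non-abelian affine Kac-Moody structure. Higher identities and linear
programming on a computer eliminate $152$ of them (see also~\cite{EMS}). The other $69$ have all been
constructed, so a structure is ``possible'' in Schellekens' sense exactly if it occurs.

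H\"ohn~\cite{Ho} found that the second classification can be read off from the first. A cyclic subgroup
$Z\subseteq N/R$ rotates the affine Dynkin diagram of $R$, and folding gives a Kac-Moody structure $R(Z)$.
The subgroup has {\it positive type\/} if it fixes at least as many nodes as the diagram has components.

\begin{thm}[\cite{Ho}, Theorems 1.1 and 3.1]\label{main}
The map $(N,Z)\mapsto R(Z)$ is a bijection from the equivalence classes of cyclic subgroups of positive
type of the twenty-three glue codes onto the non-abelian affine Kac-Moody structures of self-dual vertex
operator algebras of central charge~$24$. A cyclic subgroup has positive type if and only if
$\dim R(Z)>24$.
\end{thm}

H\"ohn's proof lists all orbits of cyclic subgroups and compares the result with Schellekens' table. The
comparison is elementary, but it rests on the whole of Schellekens' computation, and H\"ohn asked for a
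direct argument. Schellekens' table has since been rederived from orbifolds of the Leech lattice
\cite{ELMS,MS1,MS2} and from automorphic products~\cite{DSW,SWW}. Each of these derivations again
produces a list of candidates and removes the spurious ones. The work closest to ours is that of Lam
and Miyamoto~\cite{LM}, based on~\cite{CLM}. They explain the bijection by turning a generalized deep hole
into a deep hole of $\Lambda$. We take from them the key observation that the weight lattice of the vertex
operator algebra is a rescaled fixed-point lattice of~$N$, because certain fixed-point lattices of
$\Lambda$ are similar to their duals. This similarity also underlies the Fricke duality of~\cite{PV}.

\medskip

The present proof has three ingredients. Averaging the norms over $Z$ shows what positive type means
(Proposition~\ref{positive}). One coefficient comparison in a Borcherds product attaches an isometry of
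$\Lambda$ to a vertex operator algebra (Proposition~\ref{leech}). An elementary uniqueness statement for
root systems (Lemma~\ref{unique}) then matches the two sides, and one passes from either side to the other
by regluing a lattice. No dimension formula and no classification of holes is needed.

The argument is not free of cases. It uses the standard tables of the Niemeier lattices and of the Conway
group. The twelve structures in Table~\ref{twelve} are found by a short calculation, and their existence
is quoted. For all others the proof includes a construction.

\medskip

Section~\ref{prelim} states the general results we use and proves two lemmas on root systems.
Section~\ref{Niemeier} treats the glue codes and shows that the map is injective.
Section~\ref{Leech} treats the vertex operator algebras and determines the image.
Section~\ref{discussion} contains some remarks.

\section{Lattices, vertex operator algebras and root systems}\label{prelim}

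\subsection{Even lattices}

We put $q(x)=(x,x)/2$. We write $L(t)$ for $L$ with its form multiplied by $t$, and $A_L=L^*/L$ for the
discriminant space of an even lattice. With $U$ the unimodular hyperbolic plane, the vectors of $L\oplus U$
are triples $(\lambda,i,j)$ with $q=q(\lambda)-ij$. The genus of a positive-definite even lattice is
determined by its rank and $A_L$. Unimodular gluings of two even lattices correspond to anti-isometries of
their discriminant spaces~\cite{Nik}.

An isometry $\nu$ of $\R^{24}$ with characteristic polynomial $\prod_t(x^t-1)^{b_t}$ has {\it shape\/}
$\prod_t t^{b_t}$. We denote its order by $n$ and set
$$r=\sum_t b_t,\qquad \kappa=\kappa(\nu)=\frac1{24}\sum_t\frac{b_t}{t}.$$
Thus $r$ is the dimension of the fixed space. For an isometry of a lattice $L$, the fixed sublattice is
$L^\nu$ and its orthogonal complement is $L_\nu$.

\begin{thm}[\cite{CS}, Chapters 16, 18, 26; \cite{Bo85}]\label{nie}
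Let $N$ be a Niemeier lattice with roots.

(a) $N$ is determined by its root system. This has rank $24$, and its components have a common Coxeter
number $h$. The Weyl vector $\rho_N$ lies in $N$, the vector $w=(\rho_N,h,h+1)\in N\oplus U$ is isotropic,
and $w^\perp/\Z w\cong\Lambda$.

(b) $O(N)$ induces every permutation of isomorphic components, except for $A_6^4$, $A_4^6$, $A_3^8$,
$A_2^{12}$ and $A_1^{24}$. There it induces ${\rm Alt}_4$, ${\rm PGL}_2(5)$, ${\rm AGL}_3(2)$, $M_{12}$ and
$M_{24}$, respectively.
\end{thm}

Glue words refer to the codes in \cite{CS}, Table~16.1. We write $s$, $v$, $s'$ for the classes $1$, $2$, $3$
of $D_k$.

\begin{thm}[\cite{Ko,HL}; see also \cite{RS,HMa}]\label{conway}
Let $\nu\in O(\Lambda)$ have $\kappa=1/\ell>0$. Then $r$ is even.

(a) If $r\geq6$, the shape of $\nu$ appears in Table~\ref{shapes}. If $r=4$ and $\ell\geq20$, it is
$2^210^2$, $2.4.6.12$, $4^28^2$ or $6^4$, with $\ell=20$, $24$, $32$ or $36$. These shapes determine $\nu$
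up to conjugacy.

(b) For $1\leq n\leq8$, let $\Lambda_n=\Lambda^\nu$ belong to the shape with $\ell=n$ in the upper part of
the table. Then $(\Lambda_n^*\cap\frac1t\Lambda_n)(t)\cong\Lambda_n$ for every {\rm exact} divisor $t$ of $n$,
that is, one prime to $n/t$. In particular $\Lambda_n^*(n)\cong\Lambda_n$. The discriminant spaces of
$\Lambda_4$ and $\Lambda_8$ are $2_2^{+2}4_{I\!I}^{+4}$ and $2_5^{+1}4_1^{+1}8_{I\!I}^{+2}$.
\end{thm}

\begin{table}[ht]\caption{The eleven shapes, and the other shapes with $r\geq6$ and $\kappa>0$}\label{shapes}
\small
$$\begin{array}{c|cccccccc|ccc}
&1^{24}&1^82^8&1^63^6&1^42^24^4&1^45^4&1^22^23^26^2&1^37^3&1^22.4.8^2&2^{12}&2^36^3&2^210^2\\ \hline
r&24&16&12&10&8&8&6&6&12&6&4\\
n&1&2&3&4&5&6&7&8&2&6&10\\
\ell&1&2&3&4&5&6&7&8&4&12&20
\end{array}$$
$$\begin{array}{c|ccc|ccc}
&1^84^8/2^8&1^53.6^4/2^4&1^42.6^5/3^4&3^8&2^44^4&4^6\\ \hline
n,\ \ell&4,\ 4&6,\ 6&6,\ 6&3,\ 9&4,\ 8&4,\ 16\\
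\Lambda^\nu&E_8(2)&E_6^*(3)&E_6(2)&E_8(3)&D_4(2)^2&\Z^6(4)
\end{array}$$
\end{table}

\subsection{Vertex operator algebras}

Apart from Heisenberg algebras, our vertex operator algebras are simple, rational, $C_2$-cofinite,
self-contragredient and of CFT-type. {\it Self-dual\/} means that there is only one irreducible module.
We say that $W$ {\it has quadratic space\/} $A$ if its irreducible modules $W[x]$, $x\in A$, are simple
currents with fusion group $A$, the form being the conformal weight $\wt W[x]$ modulo $1$. We call $W$
{\it positive\/} if $\wt W[x]>0$ for $x\neq0$. The following general facts will be used.

\begin{itemize}
\item[(F1)] Let $V$ be self-dual, $\h$ a Cartan subalgebra of $V_1$, and $W$ the commutant of $\h$. Then
$W_1=0$, the commutant of $W$ is $V_L$ for a positive-definite even lattice $L$ spanning $\h$, the algebra
$W$ has quadratic space $(A_L,-q)$, and $V=\bigoplus_{\lambda\in A_L}V_{\lambda+L}\otimes W[\lambda]$
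(\cite{Mas,CKLR,Lin}; see~\cite{HMo}).

\item[(F2)] If $W$ is positive and $I\subseteq A$ is isotropic, then $\bigoplus_{i\in I}W[i]$ is a vertex
operator algebra. It is self-dual if $|I|^2=|A|$. The sum $\bigoplus_{i\in I}W[x+i]$ is an irreducible module,
twisted by the automorphism given by pairing with $x$ \cite{EMS,Yam}.

\item[(F3)] The lifts to $V_F$ of an isometry $\nu$ of an even lattice $F$ with $F^\nu=0$ are conjugate and
have the same order as $\nu$. Their irreducible twisted modules have conformal weight
$\frac1{24}\sum b_t(t-1/t)$. For $F=\Lambda_\nu$ this equals $1-\kappa$ \cite{BK,EMS}.

\item[(F4)] Let $\nu\in O(\Lambda)$ have $\kappa=1/n$, and let $(\Lambda^\nu)^*(n)$ be even. A lift $\hat\nu$
acting trivially on $V_{\Lambda^\nu}$ has order $n$, and $V_\Lambda^{\hat\nu}$ is positive with quadratic space
$A_{U(n)}$. Its irreducible modules are the eigenspaces in the $\hat\nu^j$-twisted $V_\Lambda$-modules.
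This is the cyclic orbifold theorem of~\cite{EMS}.

\item[(F5)] Let $V$ be self-dual of central charge $24$ with $V_1\neq0$. Either $V\cong V_\Lambda$, or $V_1$ is
semisimple. In the second case $V$ is integrable, $V_1$ generates a subalgebra with the same Virasoro element,
and the level $k$ and dual Coxeter number $h^\vee$ of each simple factor satisfy \cite{DM1,DM2}
\begin{equation}\label{trace}
h^\vee/k=C:=(\dim V_1-24)/24.
\end{equation}
The character of $V$ is a weakly holomorphic Jacobi form of weight $0$ and index $L$~\cite{Miy}.

\item[(F6)] Let $f(k,\lambda)\in\Z_{\geq0}$ be the coefficients of such a Jacobi form, and assume
$f(0,0)=r={\rm rk}\,L$. Call $x=(\lambda,i,j)\in L^*\oplus U$ positive if $j>0$, or $j=0<i$, or $i=j=0$ and
$\lambda<0$. Then
$$e^w\prod_{x>0}(1-e^x)^{f(ij,\lambda)},\qquad
w=\Bigl(\tfrac12\sum_{\lambda>0}f(0,\lambda)\lambda,\ \tfrac1{24}\sum_\lambda f(0,\lambda),\
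\tfrac1r\sum_\lambda f(0,\lambda)q(\lambda)\Bigr),$$
is the Fourier expansion of a holomorphic automorphic form of singular weight. Hence only terms $e^y$ with
$q(y)=0$ occur in it (\cite{Bo95,Bo98}, in the form given in~\cite{Gri}).
\end{itemize}

\subsection{Root systems}

We identify a Kac-Moody structure with its root system, scaled so that the long roots of a factor of
level $k$ have $q=1/k$. Its {\it dimension\/} is that of the Lie algebra. By the strange formula,
(\ref{trace}) implies for the Weyl vector $\rho$ that
\begin{equation}\label{casimir}
\sum_{\alpha>0}(\alpha,y)^2=C\,(y,y),\qquad q(\rho)=C(C+1).
\end{equation}
An {\it $\ell$-structure\/} is a structure satisfying~(\ref{trace}) with $\ell q(\alpha)\in\Z$ for all roots $\alpha$.

\begin{defi}\label{adm}
Let $1\leq n\leq8$, and let $Q$ be a positive-definite even lattice. Let $\Phi\subset Q$ be a root system of
full rank, obtained from an $n$-structure with $C\in\Z$ by multiplying the form by $n$. We call $\Phi$
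{\it admissible\/} if:
\begin{itemize}
\item[(A1)] the coroots $\alpha^\vee=\alpha/q(\alpha)$ lie in $Q^*$;
\item[(A2)] there is an isometry $\Lambda_n\oplus U\cong Q\oplus U(n)$ under which a primitive isotropic vector
$w\in U$ has $Q$-component $\pm\rho$;
\item[(A3)] every $x\in Q$ with $q(x)=(x,\rho)=1$ lies in $\Phi$.
\end{itemize}
\end{defi}

The first half of the next proof is in the spirit of Borcherds' treatment of lattices without
roots~\cite{Bo90}.

\begin{lem}\label{unique}
For given $n$, a lattice $Q$ contains at most one admissible root system.
\end{lem}

\pf Call $x\in Q$ {\it reflective of type $t$\/} if $q(x)=t$ divides $n$ and $x^\vee=x/t$ is a primitive vector
of $Q^*$. The reflection $s_x$ then preserves $Q$. Proportional reflective vectors agree up to sign.
Let $\Phi$ be admissible. Its roots are reflective, because the simple coroots have product $1$ with
$\rho\in Q$.

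No reflective vector $x$ of exact type $t$ is orthogonal to $\rho$. Otherwise $x\in w^\perp=\Lambda_n\oplus\Z w$,
and $x^\vee$ gives a vector with $q=1$ in $(\Lambda_n^*\cap\frac1t\Lambda_n)(t)\cong\Lambda_n\subseteq\Lambda$.

We claim that $\Phi$ contains every reflective vector of exact type. Suppose that $x$ is a counterexample of
type $t$. Choose it in its orbit under $\pm W(\Phi)$ with $e=(x^\vee,\rho)$ positive and minimal. Since $\rho$
is a positive combination of simple roots, some simple root $\alpha$ has $k=(x^\vee,\alpha)>0$. We have
$(s_\alpha x^\vee,\rho)=e-k$, so $k\geq2e$. As $x$ and $\alpha$ are not proportional, $k\,(\alpha^\vee,x)\leq3$.
Therefore $e=(\alpha^\vee,x)=1$, and $\alpha$ has type $kt>t$. The vector $s_x\alpha^\vee=\alpha^\vee-x^\vee$ is
orthogonal to $\rho$, so $kt$ is not exact. This forces $n\in\{4,8\}$ and $t=1$. Now (A3) gives $x\in\Phi$,
a contradiction.

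There remain the types $t=2$ for $n=4$, and $t=2$, $4$ for $n=8$. Two reflective vectors of the same such type
are proportional or orthogonal. Otherwise their coroots would generate an even orthogonal summand
$(\Z/t\Z)^2$ of $A_Q$, hence of $A_{\Lambda_n}$, which Theorem~\ref{conway}(b) excludes. So the roots of type $t$
in $\Phi$ are determined by the orthogonal projection $p_t$ onto their span.

Let $\Phi'$ be a second admissible system. Put $d_t=p_t-p_t'$ and $\delta=C-C'\in\Z$. The eigenvalues of $d_t$
lie in $\{0,\pm1\}$. Subtracting the equations (\ref{casimir}) and (\ref{trace}) for the two systems gives
$$\sum_t2t\,d_t=n\delta\cdot{\rm id},\qquad \sum_t{\rm tr}\,d_t=12\,\delta.$$
For $n=4$ we get $d_2=\delta\cdot{\rm id}$ and $10\,\delta=12\,\delta$. For $n=8$, the operator
$d_2=2(\delta\cdot{\rm id}-d_4)$ has even eigenvalues and so vanishes. Then $d_4=\delta\cdot{\rm id}$ and
$6\,\delta=12\,\delta$. In both cases all $d_t$ are zero. \qed

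The second lemma handles small rank and the three shapes with $\ell=2n$.

\begin{table}[ht]\caption{The twelve structures with $\ell=2n$}\label{twelve}
\small
$$\begin{array}{llll}
\hbox{structure}&R&\hbox{generator of }Z&\hbox{no.\ in \cite{Sch}}\\ \hline
B_{j,2}^{12/j}\ \ (j=12,6,4,3,2)&D_{2j}^{12/j}&\hbox{all entries spinor classes}&57,\ 41,\ 29,\ 23,\ 12\\
A_{1,4}^{12}&A_1^{24}&\hbox{a dodecad}&2\\
A_{8,2}F_{4,2};\quad A_{2,2}F_{4,6}&A_{17}E_7&(9,1);\quad(3,1)&36;\ 14\\
A_{4,2}^2C_{4,2};\quad C_{4,10}&A_9^2D_6&(5,5,v);\quad(7,9,v)&22;\ 4\\
A_{2,2}^4D_{4,4};\quad A_{2,6}D_{4,12}&A_5^4D_4&(3,3,3,3,0);\quad(5,3,5,1,0)&13;\ 3
\end{array}$$
\end{table}

\begin{lem}\label{small}
Let $\nu\in O(\Lambda)$ have $\kappa=1/\ell$, and let $\Phi$ be an $\ell$-structure of rank $r$.

(a) If $r<6$, then either $\nu$ has shape $2^210^2$ and $\Phi=C_{4,10}$, or $\nu$ has shape $6^4$ and $C=1/6$.

(b) If $\nu$ has shape $2^{12}$ or $2^36^3$ and $u=2C$ is an odd integer, then $\Phi$ appears in Table~\ref{twelve}.
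\end{lem}

\pf (a) The dimension exceeds $24$, so $r=4$. The solutions of~(\ref{trace}) of rank $4$ are $D_{4,36}$ and
$G_{2,24}^2$, which have $C=1/6$ and $36\mid\ell$, then $B_{4,14}$ with $28\mid\ell$, and $C_{4,10}$ with
$20\mid\ell$. Now apply Theorem~\ref{conway}(a).

(b) All levels are even. Let $r=12$ and $\ell=4$. If $u=1$, the only possible factor is $A_{1,4}$. Let $u\geq3$.
A factor of level $4$ is simply laced with Coxeter number $2u$. A factor of level $2$ is $A_{u-1}$,
$B_{(u+1)/2}$, $C_{u-1}$ ($u\geq5$) or $F_4$ ($u=9$). In terms of the ranks $r_i$ and Coxeter numbers $h_i$,
the equation $\dim\Phi=24+12u$ reads
$$\sum_i\frac{r_i(h_i-u-1)}{u-1}=0.$$
The five kinds of factors contribute $r_i$, $-1$, $0$, $u-3$ and $1$, respectively. A factor with positive
contribution, together with the factors $A_{u-1}$ that cancel it, has rank $ur_i$, $(u-1)(u-2)$ or $12$.
Since $r_i\geq4$ in the first case, this leaves $D_4A_2^4$, $C_4A_4^2$ and $F_4A_8$, each of rank exactly $12$.
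If no contribution is positive, all factors have type $B$.

Let $r=6$ and $\ell=12$. The dimension is at most $78$, so $u=1$ or $3$. For $u=1$ the factors are among
$A_1$, $A_2$, $B_2$, $A_5$, $D_4$, and dimension $36$ forces $A_2D_4$. For $u=3$ they are among $A_2$, $B_2$,
$A_5$, $D_4$, $B_5$, $F_4$, and dimension $60$ forces $A_2F_4$. \qed

\section{Niemeier lattices and their folded root systems}\label{Niemeier}

Let $N$ be a Niemeier lattice with root lattice $R\neq0$, and let $Z=\langle c\rangle\subseteq N/R$ have order
$n$. Each $d\in N/R$ has a shortest representative $\lambda_d$ which is a vertex of the fundamental alcove.
Its {\it norm\/} $|d|=(\lambda_d,\lambda_d)$ is even, and at least $4$ if $d\neq0$. There is a unique
$\sigma_d\in W(R)$ such that $y\mapsto\sigma_dy+\lambda_d$ preserves the alcove. This defines the usual action
of $N/R$ on the affine Dynkin diagram.

The {\it type\/} of $Z$ is the shape $\prod t^{b_t}$ of $\sigma_c$. For $t>1$, $b_t$ is the number of $t$-cycles
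of $c$ on the nodes, and $b_1$ is the number of fixed nodes minus the number of components. Positive type
means $b_1\geq0$.

Table~\ref{fold} gives the folded root system (cf.~\cite{FSS}) of a component on which $c$ has order $m>1$.
Components with $m=1$ are left unchanged. Let $\ell=n$ if all norms in $Z$ are at most $4$, and $\ell=2n$ if the
largest is $6$. Then $R(Z)$ is the sum of the folded systems, each at level $\ell/m$, as in Table~3
of~\cite{Ho}. (If larger norms occur, only $\dim R(Z)$ matters. For $D_{2j+1}$ one finds $B_{j-1}$ in~\cite{Ho}.
This has the same dimension, and differs only for the full glue code of $A_{15}D_9$, which fixes no node.)
The table shows that $m\mid h$, that each factor has $h^\vee=h/m$, and that $R(Z)$ has rank $r$.

\begin{table}[ht]\caption{Folding a component}\label{fold}
\small
$$\begin{array}{l|cccccc}
\hbox{component}&A_{h-1}&D_k,\ v&D_{2j},\ s\hbox{ or }s'&D_{2j+1},\ s\hbox{ or }s'&E_6&E_7\\ \hline
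\hbox{order}&m&2&2&4&3&2\\
\hbox{cycles on the nodes}&m^{h/m}&1^{k-3}2^2&1.2^j&2^{j-1}4&1.3^2&1^22^3\\
\hbox{norms of the multiples}&hi(m-i)/m^2&1&j/2&\frac{2j+1}4,\ 1,\ \frac{2j+1}4&\frac43,\ \frac43&\frac32\\
\hbox{folded system}&A_{h/m-1}&C_{k-2}&B_j&C_{j-1}&G_2&F_4
\end{array}$$
\end{table}

\begin{prop}\label{positive}
With $\kappa=\kappa(\sigma_c)$ one has
\begin{equation}\label{average}
\sum_{d\in Z}|d|=4n(1-\kappa),\qquad \dim R(Z)=24+24h\kappa.
\end{equation}
The following are equivalent: (i) $Z$ has positive type; (ii) $\dim R(Z)>24$; (iii) all non-zero elements of $Z$
have norm $4$, except possibly an involution of norm $6$. In this case $\kappa=1/\ell$.
\end{prop}

\pf Let $t$ run through the cycle lengths on one component $X$. By Table~\ref{fold}, the average norm on $X$ is
$\frac16\sum(t-1/t)$, and the folded system has dimension ${\rm rk}\,X+h(\sum1/t-1)$. Summing over the
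components gives~(\ref{average}). Hence
$$\sum_{d\neq0}(|d|-4)=4-4n\kappa.$$
The summands are even and non-negative, and $|d|=|{-d}|$. So (ii) and (iii) are both equivalent to $\kappa>0$,
and they give $\kappa=1/\ell$. Clearly (i) implies $\kappa>0$.

Assume (iii). It passes to subgroups, so $\kappa(\sigma_c^k)$ equals $k/(2n)$ or $k/n$ for $k\mid n$, according as
$kZ$ contains an element of norm $6$ or not. From $24\,\kappa(\sigma_c^k)=\sum b_t\gcd(k,t)^2/t$ we obtain
$$b_1\prod_{p\mid n}(1-p^{-2})=24\sum_{k\mid n}\mu(k)\,k^{-2}\kappa(\sigma_c^k).$$
If $\ell=2n$ and $4\nmid n$, the terms for $k$ and $2k$ cancel. Otherwise the right side is
$\frac{24}{\ell}\prod_{p\mid n}(1-1/p)$. So $b_1\geq0$. \qed

For a word of prime order $p$, the first formula in~(\ref{average}) says:
\begin{equation}\label{bound}
\hbox{it has at least $24/(p+1)$ cycles of length $p$,}
\end{equation}
with equality exactly if its non-zero multiples have norm $4$. An involution of norm $6$ has twelve $2$-cycles.

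\smallskip

Put $M=N\oplus U$ and $z=(0,0,1)$. The isometries of $M$ fixing $z$ correspond to the affine maps
$y\mapsto\sigma y+\lambda$ with $\sigma\in O(N)$ and $\lambda\in N$, acting on the vectors $(y,1,q(y))$. Let $\nu$
correspond to $y\mapsto\sigma_cy+\lambda_c$. It permutes the affine simple roots. These are the vectors
$(-\alpha,0,0)$ with $\alpha$ simple and $(\theta,0,1)$ with $\theta$ a highest root. Equivalently, they are the
roots in $z^\perp$ having product $-1$ with $w=(\rho_N,h,h+1)$. The affine map fixes $\rho_N/h$, so $\nu$ fixes $w$.
It therefore acts on $w^\perp/\Z w\cong\Lambda$, with the type of $Z$ as its shape.

\begin{prop}\label{latticeside}
Let $Z$ have positive type. Then its type is one of the eleven shapes, and $R(Z)$ is an $\ell$-structure with
$C=h/\ell$. If $\ell=2n$, then $R(Z)$ appears in Table~\ref{twelve}. If $\ell=n$, then $R(Z)$, rescaled by $n$, is
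an admissible root system in $Q=(z^\perp\cap M^\nu)/\Z z$.
\end{prop}

\pf By Table~\ref{fold} and Proposition~\ref{positive}, $R(Z)$ is an $\ell$-structure with $C=h/\ell$. As $n\mid h$,
we have $2C\in\Z$, and $C\in\Z$ if $\ell=n$. Theorem~\ref{conway} and Lemma~\ref{small}(a) leave the eleven shapes
and $2^44^4$. The latter is impossible, since it has $\ell=2n$ while its square has only eight $2$-cycles.

Let $\ell=2n$, so that $n\equiv2\pmod4$. By Lemma~\ref{small} it suffices to show that $4\nmid h$. The root systems
with $4\mid h$ are $A_3^8$, $A_7^2D_5^2$, $A_{11}D_7E_6$ and $A_{15}D_9$. In the last two no involution has twelve
$2$-cycles. In the first two, adding the class $(2^8)$ or $(4,4,0,0)$ of $\rho_N$ to such an involution gives one with
four $2$-cycles, contradicting~(\ref{bound}).

Let $\ell=n$. A fixed affine simple root spans a copy of $U$ together with $w$, so $M^\nu\cong\Lambda_n\oplus U$.
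The root $\gamma=(0,1,-1)$ satisfies $(\gamma,\nu^j\gamma)=2-|jc|/2=0$ for $0<j<n$. Hence $z$ and
$x=\sum_j\nu^j\gamma$ span a copy of $U(n)$. The vector $x/n$ is the projection of $\gamma$, so it lies in
$(M^\nu)^*$. So does $z/n$, because a fixed vector $(\lambda,i,j)$ has $i\lambda_c=\lambda-\sigma_c\lambda\in R$ and
thus $n\mid i$. Therefore $M^\nu=Q\oplus U(n)$, where we identify $Q$ with the orthogonal complement of $z$ and $x$.

Consider the orbits of affine simple roots which contain no $(\theta,0,1)$. They are orthogonal to $z$ and $\gamma$.
Their sums, doubled when the orbit is a pair of adjacent nodes, therefore lie in $Q$. By Table~\ref{fold} these
vectors are the simple roots of the rescaled $R(Z)$. Their coroots are the orbit averages, which lie in $Q^*$ and have
product $-1$ with $w$. This proves (A1) and (A2). A vector as in (A3) is a fixed affine simple root orthogonal to
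$\gamma$, so it is one of these simple roots. \qed

\begin{prop}\label{injective}
A pair $(N,Z)$ of positive type is determined up to equivalence by $R(Z)$.
\end{prop}

\pf Some node is fixed, so the shortest roots of $R(Z)$ have $q=1/\ell$. Thus $R(Z)$ determines $\ell$ and $h=C\ell$.
A factor of level $k$ has $m=\ell/k$, and Table~\ref{fold} recovers its component and the cycles on it. The only
ambiguity is $A_1$ with $m=4$. It occurs only for $R=A_7^2D_5^2$, and is resolved by counting the components $D_5$.
The rank $24$ gives the number of components $A_{h-1}$ with $m=h$, which fold to zero.

So let $Z=\langle c\rangle$ and $Z'=\langle c'\rangle$ lie in the same glue code and have the same cycle types up to a
permutation of the components. By Theorem~\ref{nie}(b) we may assume that this permutation is trivial. In the five
exceptional cases we use that the groups are transitive on, respectively: triples; quadruples; affine planes, with or
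without a marked point outside; hexads; octads and dodecads. We now compare the Sylow subgroups of $Z$ and $Z'$.

For odd $p$ they have order $p$, the same support, and exactly $24/(p+1)$ cycles of length $p$. The $p$-torsion of each
component is cyclic. If they were different, some non-zero combination would have smaller support,
contradicting~(\ref{bound}).

The two involutions can differ only on components $D_{2j}$, and their difference has at most two $2$-cycles on each.
By~(\ref{bound}) they agree unless $R=D_4^6$ or $D_6^4$, where $n=2$. For $D_4^6$ the code is the hexacode, whose
words of a given weight form one orbit. For $D_6^4$ the two words must be $(s,s,s,s)$ and $(s',s',s',s')$. They are
interchanged by the automorphism which transposes two components and exchanges $s$ and $s'$ everywhere.

Finally let $n=4$ or $8$. Then $4\mid h$, so all components have cyclic discriminant group. By induction we may assume
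$2c=2c'$. Then $d=c-c'$ has order at most $2$ and is supported on the components with $m\geq4$. So is the involution
$c_0$ of $Z$, which has eight $2$-cycles. For $n=4$ these components are the support of $c_0$. For $n=8$ there is
one more, the component $D_{2j+1}$ carrying the only $4$-cycle of $c$. If $d\neq0,c_0$, the three involutions $d$,
$c_0$, $d+c_0$ would together have at most $2(8+2)<24$ cycles of length $2$, contradicting~(\ref{bound}). So
$c'\in Z$. \qed

\section{The passage through the Leech lattice}\label{Leech}

\subsection{The general approach}

Let $V$ be self-dual of central charge $24$ with $V_1$ semisimple of rank $r$, and let $L$ and $W$ be as in (F1).
By (F5), $V$ is a unitary module for an affine algebra containing the Virasoro element of $W$. So the weights of the
$W[\lambda]$ are non-negative, and a vector of weight $0$ is killed by $L(-1)$ and generates a copy of $W$.
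Thus $W$ is positive.

Put $K=L\oplus U$, so that $A_K=A_L$. By~(\ref{casimir}), the vector $w=(\rho,C+1,C)$ is isotropic. Let $a$ be the
denominator of $C$. For $\lambda\in L$ we have
$$(\lambda,\rho)+Cq(\lambda)=\sum_{\alpha>0}\frac{(\lambda,\alpha)+(\lambda,\alpha)^2}{2}\in\Z,$$
so $a\rho\in L^*$. Hence $w_0=aw$ is a primitive vector of $K^*$. In this subsection $n$ denotes its order in $A_K$,
and $\ell=an$. Then $w_1=\ell w$ is primitive in $K$. A simple root $\alpha$ has $\ell q(\alpha)=(\alpha,w_1)\in\Z$,
so $V_1$ is an $\ell$-structure.

For $x=(\lambda,i,j)\in K^*$, let $\mult(x)$ be the multiplicity of the weight $\lambda$ in $V_{ij+1}$. Then
$\mult(-x)=\mult(x)$, and by (F1)
\begin{equation}\label{mult}
\mult(x)>0\iff q(x)\leq1-\wt W[x].
\end{equation}
Let $\Delta$ be the set of positive $x$ with $\mult(x)>0$. Call an element of $\Delta$ {\it simple\/} if it is not a sum
of two or more elements of $\Delta$. Each element of $\Delta$ has only finitely many such decompositions, so it is a
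sum of simple elements.

\begin{lem}\label{simple}
A simple $x$ satisfies $(w,x)=-q(x)$. Either $q(x)>0$, or $x$ is a positive multiple of $w_0$. Consequently
$(w,x)\leq0$ on $\Delta$, and every $x\perp w$ with $\mult(x)>0$ lies in $\Z w_0$.
\end{lem}

\pf Apply (F6) to the character of $V$. Its vector $w$ is ours, by (\ref{trace}) and~(\ref{casimir}). The coefficient
of $e^{w+x}$ is $-\mult(x)\neq0$, so $q(w+x)=0$. If $q(x)\leq0$, then $x$ and $w$ lie in the same closed light cone.
This gives $0\geq(w,x)=-q(x)\geq0$, so they are proportional. \qed

This argument goes back to Borcherds. For its use in the present setting, and for statements close to the lattice
assertions below, see~\cite{DSW,SWW}. In orbifold language, part (a) of the next proposition is known from
\cite{MS1,ELMS,CLM}.

\begin{prop}\label{leech}
(a) There is $\nu\in O(\Lambda)$ of order $n$ with $\kappa=1/\ell$, $\Lambda^\nu\cong(w^\perp\cap K)/\Z w_1$ and
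$W\cong V_{\Lambda_\nu}^{\hat\nu}$.

(b) If $x\in K^*$ and $(x,w_1)=-1$, then $q(x)\in\frac1\ell+\frac1n\Z$. If moreover $q(x)=1/\ell$, then $\mult(x)>0$.
\end{prop}

\pf The even lattice $L'=(w^\perp\cap K)/\Z w_1$ has dual $(w^\perp\cap K^*)/\Z w_0$. The image $I$ of
$w^\perp\cap K^*$ in $A_{L'}\times A_K$ is isotropic for $V_{L'}\otimes W$ and has order $n|A_{L'}|$. Since
$(K^*,w_1)=\Z$ and $(K,w_1)=n\Z$, we also have $|A_K|=n|I|$. So $I$ defines a self-dual vertex operator algebra
$$V'=\bigoplus_{x\in(w^\perp\cap K^*)/\Z w_1}M(1,\bar x)\otimes W[x]$$
of central charge $24$. Here $M(1,\bar x)$ is the Fock module for $\h'=L'\otimes{\bf C}$ whose weight is the image
$\bar x\in L'^*$ of $x$. By~(\ref{mult}) and Lemma~\ref{simple}, only summands with $\bar x=0$ meet $V_1'$. Thus $\h'$ is
central in $V_1'$, and $V'\cong V_\Lambda$ by (F5). The weights of $\h'$ form $L'^*$, so $\Lambda\cap\h'=L'$.

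Choose $y\in K^*$ with $(y,w_1)=-1$. Let $\hat\nu$ act on the summand for $x$ by $e^{2\pi i(x,y)}$. This automorphism
induces some $\nu\in O(\Lambda)$. As $W_1=0$, its fixed space in $V_1'$ is $\h'$, so $\Lambda^\nu=L'$. The commutant of
$\h'$ is
$$V_{\Lambda_\nu}=\bigoplus_{j\bmod n}W[jw_0].$$
On it $\hat\nu$ has order $n$ and fixed subalgebra $W$. By (F3), $\nu$ has order $n$.

Now let $(x,w_1)=-1$. By (F2) and (F3), the least conformal weight of the modules $W[x+jw_0]$ is $1-\kappa$. We have
$q(x+jw_0)=q(x)-j/n$. So by~(\ref{mult}), the maximum of $q$ on the vectors of positive multiplicity in $x+\Z w_0$ is
$\kappa$. Replace $x$ by the vector attaining it. Since $(w,x)<0$, it lies in $\Delta$. By Lemma~\ref{simple}, a
decomposition of $x$ into simple elements consists of one vector $x-jw_0$, with $j\geq0$, and multiples of $w_0$.
Maximality gives $j=0$. Hence $x$ is simple, and $\kappa=q(x)=-(w,x)=1/\ell$. This completes (a) and proves (b). \qed

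\begin{prop}\label{voaside}
The isometry $\nu$ has one of the eleven shapes. If $a>1$, the structure of $V$ appears in Table~\ref{twelve}.
If $a=1$, its root system, rescaled by $n$, is admissible in $Q=L^*(n)$.
\end{prop}

\pf The vector $(0,a(C+1),-aC)$ lies in $w^\perp\cap K$. So $\Lambda^\nu$ contains a vector with $q=aC(aC+a)$, which is
prime to $a=\ell/n$. This excludes the shapes $3^8$, $2^44^4$ and $4^6$. It also excludes $6^4$, whose square is $3^8$.
For $a>1$ the claims now follow from Theorem~\ref{conway} and Lemma~\ref{small}.

Let $a=1$. Then $r\geq6$ by Lemma~\ref{small}(a), and $(\Lambda^\nu)^*(n)$ is even by Theorem~\ref{conway}. Choose
$x\in K^*$ with $(x,w_1)=-1$ and $q(x)=1/n$. For $y\in w^\perp\cap K^*$, both $nq(y)$ and $nq(x+y)$ are integers, the
latter by Proposition~\ref{leech}(b). So $K^*(n)$ is even. In it $x$ and $w$ span a copy of $U$, whence
$$Q\oplus U(n)=K^*(n)\cong(\Lambda^\nu)^*(n)\oplus U.$$
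Dualizing gives $A_L\cong A_{\Lambda^\nu}\oplus(\Z/n\Z)^2$. As $A_L$ has $r$ generators and $nA_{\Lambda^\nu}=0$, the group
$A_{\Lambda^\nu}$ is generated by $r-2$ elements. This excludes the remaining three shapes in the lower part of
Table~\ref{shapes}. Hence $\Lambda^\nu=\Lambda_n$, and the displayed isometry gives (A2). Condition (A1) holds because $V$ is
integrable. Condition (A3) is Proposition~\ref{leech}(b) applied to the vectors $(-x,0,0)$. \qed

\subsection{Existence of the glue word}

\begin{prop}\label{word}
The structure of $V$ equals $R(Z)$ for some pair $(N,Z)$ of positive type.
\end{prop}

\pf For $a>1$ the pair is given in Table~\ref{twelve}. If $a=n=1$, then $V=V_L$ and we take $N=L$, $Z=0$.

Let $a=1$ and $2\leq n\leq8$. There is at least one pair $(N_0,Z_0)$ whose type is the shape of $\nu$. For $n=2$, $3$,
$4$, $6$ take the subgroup of order $n$ of the cyclic code of $A_{11}D_7E_6$. For $n=5$ take $(2,4,0)$ in $A_9^2D_6$. For
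$n=7$ take a non-zero word of $A_6^4$ with an entry $0$. For $n=8$ take $(3,7,s,0)$ in $A_7^2D_5^2$.
Let $M$, $z$, $\nu$, $\sigma_c$ and $Q_0$ now denote the objects attached to this pair in Section~\ref{Niemeier}.

We exchange $Q_0$ for $Q=L^*(n)$. Dualizing (A2) gives
$$Q^*(n)\oplus U\cong\Lambda_n\oplus U(n)\cong Q_0^*(n)\oplus U.$$
So $Q^*(n)$ and $Q_0^*(n)$ lie in one genus, and therefore so do $Q$ and $Q_0$. Glue $Q$ to $E=Q_0^\perp\subset M$ to
obtain an even unimodular lattice $M'$. The isometry $\nu$ acts trivially on $A_E$, so it extends to $M'$ by the identity
on $Q$. We have $M'_\nu=M_\nu$, and comparing determinants gives $M'^\nu=Q\oplus U(n)$.

Write $M'=N\oplus U$ with $z=(0,0,1)$. Then $\nu$ corresponds to an affine map $y\mapsto\sigma y+\lambda$ of the Niemeier
lattice $N$. The lattices $N$ and $N_0$ share the sublattice $(z^\perp\cap E)/\Z z$. The isometries $\sigma$ and $\sigma_c$
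agree on it and are trivial on its complement. An element of a Weyl group is a product of reflections in roots orthogonal
to its fixed space. Applying this to $\sigma_c$ shows that $N$ has roots and that $\sigma$ lies in its Weyl group.

The lattice $M_\nu$ embeds in $\Lambda$ and has no roots. So the fixed subspace of the affine map lies in no wall, and the
map preserves an alcove. After conjugation by the affine Weyl group this is the fundamental alcove. Hence $\nu$ is the
isometry attached to a glue word of $N$. The group $Z$ generated by this word has the same type as $Z_0$, and its lattice
$(z^\perp\cap M'^\nu)/\Z z$ is $Q$. By Propositions~\ref{latticeside} and~\ref{voaside}, both $R(Z)$ and the root system of
$V$ are admissible in $Q$. They agree by Lemma~\ref{unique}. \qed

\subsection{Existence of the vertex operator algebra}

The gluing used here was proposed in~\cite{Ho}. The quadratic space of $W$ is known in greater generality~\cite{Lam20}.

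\begin{prop}\label{algebra}
For $Z$ of positive type, $R(Z)$ is the structure of a self-dual vertex operator algebra of central charge $24$.
\end{prop}

\pf If $\ell=2n$, then $R(Z)$ is one of the twelve structures in Table~\ref{twelve}. These are constructed in
\cite{DGM,Lam11,LS,EMS,LL}. If $Z=0$, take $V_N$.

Let $\ell=n>1$, and let $Q$ be as in Proposition~\ref{latticeside}. Put $L=Q^*(n)$. By (A2),
$L\oplus U\cong\Lambda_n\oplus U(n)$, so $L$ is even. Let $\nu\in O(\Lambda)$ have the type of $Z$ as its shape, let
$\hat\nu$ be as in (F4), and put $W=V_{\Lambda_\nu}^{\hat\nu}$. Then $W_1=0$.

To find the quadratic space of $W$, choose a positive-definite even lattice $F$ with $A_F\cong A_{U(n)}$. Glue
$V_\Lambda^{\hat\nu}$ and $V_F$ to a self-dual algebra $Y$. The span of $\Lambda_n\oplus F$ is a Cartan subalgebra of $Y_1$
with commutant $W$. The operator $L(0)$ of $W$ is positive on the $\hat\nu^j$-twisted $V_\Lambda$-modules for $0<j<n$. On
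$V_\Lambda$ it is non-negative with kernel $V_{\Lambda_n}$. So the commutant of $W$ in $Y$ is $V_{\Lambda_n\oplus F}$. By
(F1), $W$ has quadratic space $(A_{\Lambda_n\oplus F},-q)\cong(A_L,-q)$, and it is positive.

Gluing $V_L$ and $W$ gives a self-dual algebra $V$ of central charge $24$ with lattice $L$. As $0<r<24$, the Lie algebra
$V_1$ is semisimple. Let $\ell'$ be its invariant from Section~4.1. By Proposition~\ref{leech}(b), $L^*\oplus U$ contains a
vector with $q=1/\ell'$. Since $Q$ is even, $\ell'$ divides $n$. Among the eleven shapes, the only one of rank $r$ with
$\ell'\mid n$ is that of $\nu$. So the root system of $V$ is admissible in $L^*(n)=Q$, and it equals $R(Z)$ by
Lemma~\ref{unique}. \qed

Theorem~\ref{main} follows from Propositions~\ref{positive}, \ref{injective}, \ref{word} and~\ref{algebra}.

\section{Discussion}\label{discussion}

The same eleven shapes appear on both sides because of the equation $\kappa=1/\ell$. For a glue code it says that the norms
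in $Z$ are minimal, or nearly so. For a vertex operator algebra it says that a twisted ground state gives a simple element
of $\Delta$. By~(\ref{average}), it is also what makes $R(Z)$ satisfy the trace identity~(\ref{trace}).

\smallskip

Propositions~\ref{leech} and~\ref{voaside} show that the commutant of a Cartan subalgebra is always one of eleven algebras
$V_{\Lambda_\nu}^{\hat\nu}$. The second theorem of~\cite{Ho} rests on this identification. There it is deduced, under further
assumptions, from Schellekens' decomposition of each $V$ into affine modules.

\smallskip

Lemma~\ref{unique} has no literal analogue for $\ell=2n$. For example, the five structures $B_{j,2}^{12/j}$ have isometric
lattices~\cite{Ho}. A uniform treatment of the twelve cases would have to keep track of the gluing at the prime $2$, and we
have not carried this out.

\begin{thebibliography}{CKLR19}\small

\bibitem[BK04]{BK} B. Bakalov and V. G. Kac, {\it Twisted modules over lattice vertex algebras}, in: Lie theory and its
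applications in physics V, World Scientific, 2004.

\bibitem[Bor85]{Bo85} R. E. Borcherds, {\it The Leech lattice}, Proc. Roy. Soc. London A {\bf 398} (1985).

\bibitem[Bor90]{Bo90} R. E. Borcherds, {\it Lattices like the Leech lattice}, J. Algebra {\bf 130} (1990).

\bibitem[Bor95]{Bo95} R. E. Borcherds, {\it Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math.
{\bf 120} (1995).

\bibitem[Bor98]{Bo98} R. E. Borcherds, {\it Automorphic forms with singularities on Grassmannians}, Invent. Math.
{\bf 132} (1998).

\bibitem[CKLR19]{CKLR} T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout, {\it Schur-Weyl duality for Heisenberg cosets},
Transform. Groups {\bf 24} (2019).

\bibitem[CLM22]{CLM} N. Chigira, C. H. Lam and M. Miyamoto, {\it Orbifold construction and Lorentzian construction of Leech
lattice vertex operator algebra}, J. Algebra {\bf 593} (2022).

\bibitem[CS99]{CS} J. H. Conway and N. J. A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

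\bibitem[DGM90]{DGM} L. Dolan, P. Goddard and P. Montague, {\it Conformal field theory of twisted vertex operators},
Nuclear Phys. B {\bf 338} (1990).

\bibitem[DM04]{DM1} C. Dong and G. Mason, {\it Holomorphic vertex operator algebras of small central charge}, Pacific J.
Math. {\bf 213} (2004).

\bibitem[DM06]{DM2} C. Dong and G. Mason, {\it Integrability of $C_2$-cofinite vertex operator algebras}, Int. Math. Res.
Not. (2006).

\bibitem[DSW23]{DSW} T. Driscoll-Spittler, N. R. Scheithauer and J. Wilhelm, {\it Reflective modular varieties and their
cusps}, arXiv:2312.02768.

\bibitem[ELMS21]{ELMS} J. van Ekeren, C. H. Lam, S. M\"oller and H. Shimakura, {\it Schellekens' list and the very strange
formula}, Adv. Math. {\bf 380} (2021).

\bibitem[EMS20]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, {\it Construction and classification of holomorphic
vertex operator algebras}, J. Reine Angew. Math. {\bf 759} (2020).

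\bibitem[FSS96]{FSS} J. Fuchs, A. N. Schellekens and C. Schweigert, {\it From Dynkin diagram symmetries to fixed point
structures}, Comm. Math. Phys. {\bf 180} (1996).

\bibitem[Gri18]{Gri} V. A. Gritsenko, {\it Reflective modular forms and applications}, Russian Math. Surveys {\bf 73} (2018).

\bibitem[HL90]{HL} K. Harada and M.-L. Lang, {\it On some sublattices of the Leech lattice}, Hokkaido Math. J. {\bf 19} (1990).

\bibitem[H\"oh17]{Ho} G. H\"ohn, {\it On the genus of the Moonshine module}, arXiv:1708.05990.

\bibitem[HMa16]{HMa} G. H\"ohn and G. Mason, {\it The 290 fixed-point sublattices of the Leech lattice}, J. Algebra
{\bf 448} (2016).

\bibitem[HM\"o23]{HMo} G. H\"ohn and S. M\"oller, {\it Classification of self-dual vertex operator superalgebras of central
charge at most 24}, arXiv:2303.17190.

\bibitem[Kon85]{Ko} T. Kondo, {\it The automorphism group of Leech lattice and elliptic modular functions}, J. Math. Soc.
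Japan {\bf 37} (1985).

\bibitem[Lam11]{Lam11} C. H. Lam, {\it On the constructions of holomorphic vertex operator algebras of central charge 24},
Comm. Math. Phys. {\bf 305} (2011).

\bibitem[Lam20]{Lam20} C. H. Lam, {\it Cyclic orbifolds of lattice vertex operator algebras having group-like fusions},
Lett. Math. Phys. {\bf 110} (2020).

\bibitem[LL20]{LL} C. H. Lam and X. Lin, {\it A holomorphic vertex operator algebra of central charge 24 with weight one Lie
algebra $F_{4,6}A_{2,2}$}, J. Pure Appl. Algebra {\bf 224} (2020).

\bibitem[LM22]{LM} C. H. Lam and M. Miyamoto, {\it A lattice theoretical interpretation of generalized deep holes of the
Leech lattice vertex operator algebra}, arXiv:2205.04681.

\bibitem[LS12]{LS} C. H. Lam and H. Shimakura, {\it Quadratic spaces and holomorphic framed vertex operator algebras of
central charge 24}, Proc. London Math. Soc. {\bf 104} (2012).

\bibitem[Lin17]{Lin} X. Lin, {\it Mirror extensions of rational vertex operator algebras}, Trans. Amer. Math. Soc.
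{\bf 369} (2017).

\bibitem[Mas14]{Mas} G. Mason, {\it Lattice subalgebras of strongly regular vertex operator algebras}, in: Conformal field
theory, automorphic forms and related topics, Springer, 2014.

\bibitem[Miy00]{Miy} M. Miyamoto, {\it A modular invariance on the theta functions defined on vertex operator algebras},
Duke Math. J. {\bf 101} (2000).

\bibitem[MS21]{MS2} S. M\"oller and N. R. Scheithauer, {\it A geometric classification of the holomorphic vertex operator
algebras of central charge 24}, arXiv:2112.12291.

\bibitem[MS23]{MS1} S. M\"oller and N. R. Scheithauer, {\it Dimension formulae and generalised deep holes of the Leech
lattice vertex operator algebra}, Ann. of Math. {\bf 197} (2023).

\bibitem[Nik80]{Nik} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv.
{\bf 14} (1980).

\bibitem[PV15]{PV} D. Persson and R. Volpato, {\it Fricke S-duality in CHL models}, arXiv:1504.07260.

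\bibitem[RS98]{RS} E. M. Rains and N. J. A. Sloane, {\it The shadow theory of modular and unimodular lattices}, J. Number
Theory {\bf 73} (1998).

\bibitem[Sch93]{Sch} A. N. Schellekens, {\it Meromorphic $c=24$ conformal field theories}, Comm. Math. Phys. {\bf 153} (1993).

\bibitem[SWW26]{SWW} K. Sun, H. Wang and B. Williams, {\it Singular automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[Yam04]{Yam} H. Yamauchi, {\it Module categories of simple current extensions of vertex operator algebras}, J. Pure
Appl. Algebra {\bf 189} (2004).

\end{thebibliography}

\end{document}
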